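\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sel}{\mathbin{\upharpoonright\mkern-4mu\upharpoonright}}
\newcommand{\E}{\mathbb{E}}

\title{A counting proof that non-oblivious group selection\\ preserves normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carton and Vandehey proved that non-oblivious selection by a regular group
set preserves normality. The known proofs go through finite-state
compression, ergodic skew products, or Markov chains and weighted automata.
We give a one-page counting proof that works with the given automaton and
builds no other. Its only further ingredient is the classical normality
criterion of Piatetski-Shapiro, whose short proof is included.
\end{abstract}

\section{Introduction}

Let $A$ be a finite alphabet with $b\ge2$ letters. We write
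$x[i..j]=x_i\cdots x_j$, and $|u|_w$ for the number of possibly overlapping
occurrences of $w$ in $u$. A sequence $x=x_1x_2\cdots$ over $A$ is
\emph{normal} if $|x[1..N]|_w/N\to b^{-|w|}$ for every nonempty word $w$.

Given $L\subseteq A^*$, a position $t\ge1$ of $x$ is \emph{selected} if
$x[1..t]\in L$. The letters at the selected positions, in order, form the
sequence $x\sel L$. This selection is called \emph{non-oblivious} because the
decision to select $x_t$ may depend on $x_t$ itself. A \emph{group automaton}
is a deterministic finite automaton in which every letter permutes the
states. A \emph{regular group set} is a language accepted by such an
automaton.

\begin{theorem}[Carton and Vandehey {\cite[Theorem~2]{CV}}]\label{thm:main}
If $x$ is normal and $L$ is a nonempty regular group set, then $x\sel L$ is
infinite and normal.
\end{theorem}

The hypothesis $L\ne\emptyset$ is implicit in \cite{CV}, since the empty
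language selects nothing.

\paragraph{Previous work.}
Agafonov \cite{Ag} proved that \emph{oblivious} selection, where $x_t$ is
selected if $x[1..t-1]\in L$, preserves normality for every regular $L$.
Vandehey \cite{V1} proved the special case of Theorem~\ref{thm:main} in which
$L$ prescribes the digit sum modulo an integer. We know of three proofs of
the full theorem.

\begin{enumerate}
\item The first proof in \cite{CV} builds four successive transducers, the
last of which is injective and would compress $x$ if $x\sel L$ were not
normal. It quotes the characterization of normality by finite-state
incompressibility, a coding lemma for non-normal sequences, and results on
how often a run on a normal sequence visits each state.

\item The second proof in \cite{CV} adds a buffer to the automaton, extracts
a transitive part, and checks that the associated skew product preserves a
measure. It then applies a theorem of Vandehey \cite{V2}, which says that such
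skew products are ergodic and that normal points lift to normal points. It
concludes with the Piatetski-Shapiro criterion.

\item Carton \cite[Corollary~20]{C2} derives the theorem from his description,
by weighted automata, of the output frequencies of a transducer on a normal
input. That description extends work of Carton and Orduna \cite{CO} and rests
on the ergodic theorem for Markov chains.
\end{enumerate}

\paragraph{What is new.}
The contribution is a shorter and more elementary proof of
Theorem~\ref{thm:main}. It uses no compression, ergodic theorem, Markov chain
or auxiliary automaton, and it quotes no result without proof.

The main observation is that we never need to know how the states are
distributed along $x$. For a window of $x$, we simply allow every state at its
right end. This loses a factor equal to the number of states, and the
following classical criterion tolerates any constant factor.

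\begin{lemma}[Piatetski-Shapiro \cite{PS}]\label{lem:ps}
Let $y$ be an infinite sequence over $A$. Suppose there is a constant $K$ such
that, for every nonempty word $w$,
\[
 \limsup_{m\to\infty}\frac{|y[1..m]|_w}{m}\le K\,b^{-|w|}.
\]
Then $y$ is normal.
\end{lemma}

The lemma does not involve automata, and its standard proof is given in
Section~\ref{sec:ps}.

Two ingredients of our argument appear separately in \cite{CV}. The first
proof there decodes runs backwards \cite[Lemma~6]{CV}. The second uses
Lemma~\ref{lem:ps}, after the exact state frequencies have been found by
ergodic theory. We join the two directly by counting windows, which makes the
rest of both proofs unnecessary. The count in Step~2 below is a mirror image
of \cite[Lemma~5]{C1}, which Carton combines with the ergodic theorem for
Markov chains to prove Agafonov's theorem.

\section{Proof of Theorem \ref{thm:main}}

Fix a group automaton accepting $L$, with state set $Q$ and set of final
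states $F$. Let $t_1<t_2<\cdots$ be the selected positions of $x$, so that
$y=x\sel L$ is given by $y_j=x_{t_j}$.

\paragraph{Step 1: a positive proportion of the positions is selected.}
The permutations of $Q$ induced by nonempty words form a finite set closed
under composition, hence a group $G$. So any word can be extended, by a
nonempty word, to one that induces any prescribed element of $G$. Doing this
for each element in turn gives a word $z$ whose nonempty prefixes induce all
the elements of $G$.

Fix $v\in L$. If $uz$ is a prefix of $x$, then for some nonempty prefix $z'$
of $z$ the word $uz'$ induces the same permutation as $v$, and so $uz'\in L$.
Thus every occurrence of $z$ in $x$ contains a selected position. In
particular, $y$ is infinite. A position lies in at most $|z|$ occurrences of
$z$, so $|x[1..t_m]|_z\le |z|\,m$. Since $x$ is normal,
\begin{equation}\label{eq:density}
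 \limsup_{m\to\infty}\frac{t_m}{m}\le C,\qquad\text{where } C=|z|\,b^{|z|}.
\end{equation}

\paragraph{Step 2: few windows can produce a given word.}
A run
\[
 p_0\xrightarrow{a_1}p_1\xrightarrow{a_2}\cdots\xrightarrow{a_n}p_n,
\]
starting at any state, has \emph{label} $a_1\cdots a_n$ and \emph{selects}
those $a_i$ for which $p_i\in F$. Fix a word $w$ of length $k\ge1$ and an
integer $n\ge k$. Consider the runs of length $n$ whose sequence of selected
letters ends with $w$, and let $W\subseteq A^n$ be the set of their labels. We
claim that
\begin{equation}\label{eq:count}
 \#W\le \#Q\cdot b^{\,n-k}.
\end{equation}

Given such a run, delete the last $k$ selected letters from its label. This
leaves a word $r\in A^{n-k}$, and it suffices to recover the run from the pair
$(p_n,r)$. We do so for $i=n,n-1,\dots,1$, using up $w$ and $r$ from right to
left. If $p_i\in F$ and $w$ is not yet used up, then $a_i$ is the last unused
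letter of $w$. Otherwise $a_i$ is the last unused letter of $r$. In both cases
$p_i$ and $a_i$ determine $p_{i-1}$, because $a_i$ permutes $Q$. This proves
\eqref{eq:count}.

\paragraph{Step 3: counting the occurrences of $w$ in $y$.}
To each occurrence $y[j..j+k-1]=w$ in $y[1..m]$, attach its \emph{span}, the
interval of positions $[t_j,t_{j+k-1}]\subseteq[1,t_m]$. Different occurrences
have spans with different right ends.

Each position lies in at most $k$ spans, so at most $kt_m/n$ spans contain
more than $n$ positions. At most $n$ spans end before position $n$. Every
remaining span, with right end $t$ say, lies inside the window $x[t-n+1..t]$.
The part of the run on $x$ that reads this window selects a word ending with
$w$, so the window belongs to $W$. Therefore
\[
 |y[1..m]|_w\le \sum_{u\in W}|x[1..t_m]|_u+\frac{kt_m}{n}+n .
\]
Divide by $t_m$ and let $m\to\infty$. The normality of $x$ and
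\eqref{eq:count} give
\[
 \limsup_{m\to\infty}\frac{|y[1..m]|_w}{t_m}
 \le \#W\cdot b^{-n}+\frac kn
 \le \#Q\cdot b^{-k}+\frac kn .
\]
The left side does not depend on $n$. Letting $n\to\infty$ and using
\eqref{eq:density}, we obtain
\[
 \limsup_{m\to\infty}\frac{|y[1..m]|_w}{m}\le C\cdot\#Q\cdot b^{-k}.
\]
The constant $C\cdot\#Q$ does not depend on $w$, so $y$ is normal by
Lemma~\ref{lem:ps}. \qed

\section{Proof of Lemma \ref{lem:ps}}\label{sec:ps}

Fix a word $w$ of length $k\ge1$ and an integer $n\ge1$. Put $\ell=n+k-1$, and
let $e(u)=|u|_w/n-b^{-k}$ for $u\in A^\ell$. For uniformly random $u$, the
quantity $e(u)$ is the average of the $n$ variables
\[
 \mathbf 1\bigl\{u[i..i+k-1]=w\bigr\}-b^{-k},\qquad 1\le i\le n.
\]
They have mean $0$ and absolute value at most $1$, and two of them are
independent when their indices differ by at least $k$. Hence
$(\E|e|)^2\le\E(e^2)\le 2k/n$.

An occurrence of $w$ in $y$ that starts at position $s$ lies in the window
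$y[i..i+\ell-1]$ exactly when $s-n<i\le s$. So the first $m$ windows count
each occurrence in $y[1..m]$ exactly $n$ times, apart from $O(\ell)$
occurrences near positions $1$ and $m$. That is,
\[
 |y[1..m]|_w-m\,b^{-k}=\sum_{i=1}^{m}e\bigl(y[i..i+\ell-1]\bigr)+O(\ell).
\]
By hypothesis, each $u\in A^\ell$ has upper frequency at most $Kb^{-\ell}$
among these windows. Therefore
\[
 \limsup_{m\to\infty}\left|\frac{|y[1..m]|_w}{m}-b^{-k}\right|
 \le\sum_{u\in A^\ell}Kb^{-\ell}\,|e(u)|
 =K\,\E|e|\le K\sqrt{2k/n}.
\]
Letting $n\to\infty$ completes the proof. \qed

\section{Two remarks}

\paragraph{Automata that are eventually group automata.}
It is noted in \cite{CV} that the letters need only permute each
\emph{recurrent} component of the automaton, that is, each strongly connected
component that cannot be left. This follows from Theorem~\ref{thm:main}. Every
state can reach a recurrent component. Treating the states one at a time and
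concatenating, we obtain a single word that sends every state into a recurrent
component. This word occurs in $x$, so after a finite prefix the run stays in
one such component. If that component has no final state, then $x\sel L$ is
finite. Otherwise Theorem~\ref{thm:main} applies to the component and the
remaining suffix of $x$, and $x\sel L$ is normal.

\paragraph{Unequal letter frequencies.}
Let $\mu$ be a probability distribution on $A$ that is positive on every
letter, and put $\mu(a_1\cdots a_n)=\mu(a_1)\cdots\mu(a_n)$. The same proof
shows that if every word $w$ has frequency $\mu(w)$ in $x$, then the same is
true in $x\sel L$, for every nonempty regular group set $L$. In Step~1, take
$C=|z|/\mu(z)$. In Step~2, a label $u$ and its remainder $r$ satisfy
$\mu(u)=\mu(w)\mu(r)$, so the same injection gives
\[
 \sum_{u\in W}\mu(u)\le\#Q\cdot\mu(w)\sum_{r\in A^{n-k}}\mu(r)=\#Q\cdot\mu(w).
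\]
This sum replaces $\#W\cdot b^{-n}$ in Step~3. In Lemma~\ref{lem:ps} and its
proof, replace the weight $b^{-|u|}$ of each word $u$ by $\mu(u)$, and draw the
random word according to $\mu$.

\end{document}
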